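\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[inner=3cm,outer=3cm,bottom=3.5cm,top=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{(-\Delta)^{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}

\begin{document}

\title[The selfsimilar fractional Stefan solution]{The selfsimilar solution of
the one-phase fractional Stefan problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stefan problem, fractional diffusion, selfsimilar solution, free boundary.}
\subjclass[2020]{80A22, 35C06, 35K65, 35R11, 35R35}

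\begin{abstract}
We consider the equation $\partial_t h+\FL(h-L)_+=0$ on the real line, with
$0<s<1$ and a step function as initial enthalpy. A theorem of del Teso, Endal
and V\'azquez states that the solution is selfsimilar and continuous, and that
it has a single advancing free boundary. It also describes the regularity, the
tail and the mass transfer of the profile.

We give a short proof of the whole theorem. It uses no regularity theory for
nonlocal equations, no Hopf lemma and no estimates for Dirichlet problems. Its
main tool is the sign of the fractional Laplacian of the temperature, which can
be read off from the monotonicity of the profile. Existence and uniqueness of
the solution are proved as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-phase Stefan problem with fractional diffusion in
one space dimension,
\begin{align}
\partial_t h+\FL\Phi(h)&=0 &&\text{in }\ Q_T:=\R\times(0,T),\label{P}\tag{P}\\
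h(\cdot,0)&=h_0 &&\text{on }\ \R.\label{IC}\tag{IC}
\end{align}
The unknown $h$ is the enthalpy, $L>0$ is the latent heat, and
$u=\Phi(h):=(h-L)_+$ is the temperature. For $s\in(0,1)$,
\[
\FL\varphi(x):=c_s\,\mathrm{P.V.}\int_\R
\frac{\varphi(x)-\varphi(y)}{|x-y|^{1+2s}}\dd y,
\]
where $c_s$ is chosen so that the Fourier symbol is $|k|^{2s}$. (Any other
choice amounts to a change of the unit of time.) The set $\{u>0\}$ is called
the water region, and $\{h<L\}$ the ice region. We take the data
\begin{equation}\label{step}
h_0(x)=\begin{cases}L+P_1&\text{if }x\le0,\\ L-P_2&\text{if }x>0,\end{cases}
\qquad P_1,P_2>0.
\end{equation}
The corresponding solution was described by del Teso, Endal and V\'azquez in
\cite[Theorem 3.1]{DEV}, and their finite propagation results are obtained by
comparison with it. Our purpose is to give a simpler proof of their theorem,
which is Theorem \ref{thm:main} below.

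\subsection*{Outline of the proof}
An explicit iteration produces a solution that is nonincreasing in $x$
(Section \ref{sec:wp}). By uniqueness it has the form $H(xt^{-1/(2s)})$. With
$U=\Phi(H)$, the equation for the profile reads
\begin{equation}\label{key}
-\FL U=\frac1{2s}\,\xi\,m,\qquad\text{where $m:=-H'$ is a finite nonnegative measure.}
\end{equation}
Let $\xi_0$ be the right endpoint of $\{U>0\}$. In Section \ref{sec:ss} we use
three observations.

\begin{enumerate}[(1)]
\item To the right of $\xi_0$, the left-hand side of \eqref{key} is a positive
nonincreasing function. Since $m$ is finite and $1/\xi$ is not integrable at
the origin, $\xi_0$ must be positive.
\item By \eqref{key}, $\FL U\le0$ on the whole half-line $\xi>0$, the point
$\xi_0$ included. Hence $U$ lies below a multiple of the $s$-harmonic function
$(\xi_0-\xi)_+^s$.
\item The enthalpy solves the linear fractional heat equation with source
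$\FL(h-L-u)$, and $h-L-u$ vanishes in the water. Duhamel's formula then shows
that $H$ is smooth there.
\end{enumerate}
None of the three requires knowing beforehand that $U$ is continuous. The
continuity of $H$ at $\xi_0$ and the mass transfer are the two limits of a
single identity. Section \ref{sec:comments} contains some comments, and
Appendix \ref{app} contains a short proof of uniqueness.

\medskip
\noindent{\bf Some related works.}
The proof in \cite{DEV} relies on the continuity theorem of Athanasopoulos and
Caffarelli \cite{AC}, on the interior estimates of Silvestre and of Chang-Lara
and D\'avila, on the Green function and Hopf lemma for an interval, and on
boundary estimates for the Dirichlet heat kernel. It also uses a comparison
principle derived from the $L^1\cap L^\infty$ theory of filtration equations.
None of these results is used here. The theorem is recalled without proof in
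\cite{DEV2}. Llorca and V\'azquez \cite{LV} take it as the starting point of a
finer study of the regularity and the asymptotics of $H$. A probabilistic
approach to \eqref{P}, for compactly supported data, is developed in
\cite{CKKN}.

Several ideas are borrowed. From \cite{DEV} we keep the derivation of
selfsimilarity and of the limits at infinity, the integration of the profile
equation in the ice, and the use of cut-off functions for continuity and mass
transfer. The positivity of $\xi_0$ is obtained there, too, by contradicting
the boundedness of $H$; the point of (1) is that no boundary estimate is needed
for this. Our iteration is the scheme of Berger, Brezis and Rogers \cite{BBR},
with the fractional heat semigroup in place of the classical one. Duhamel
representations like the one in (3) are used for nondegenerate equations in
\cite{VPQR}. Uniqueness of bounded solutions is due to Grillo, Muratori and
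Punzo \cite{GMP}. Our proof of it combines Ole\u{\i}nik's device of integrating
in time (see \cite[Chapter 5]{Vaz}) with a weight of the kind used in
\cite{BV}.

\begin{remark}\label{rem:L}
Replacing $h$ by $h-L$ reduces the problem to $L=0$. All proofs are written for
this case, so that $u=h_+$ and $h_0$ takes the values $P_1$ and $-P_2$.
\end{remark}

\noindent{\bf Notation and conventions.}
We put $\beta:=1/(2s)$. We write $f\lesssim g$ if $f\le Cg$ for some constant
$C>0$, and $f\asymp g$ if also $g\lesssim f$. Integrals without limits are over
$\R$. We use three classical facts about the linear operator.
\begin{enumerate}[(L1)]
\item $\FL$ is bounded from $W^{2,1}(\R)$ to $L^1(\R)$, and
$|\FL\varphi(x)|\lesssim(1+|x|)^{-1-2s}$ for each $\varphi\in\Cc(\R)$. Both
statements follow from the definition.
\item For $t>0$, the function $p_t$ with Fourier transform $e^{-t|k|^{2s}}$ is
an even probability density with bounded derivatives of all orders (see
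\cite{BG}). For $\varphi\in\Cc(\R)$, the map $t\mapsto p_t*\varphi$, with value
$\varphi$ at $t=0$, belongs to $C^1([0,\infty);W^{2,1}(\R))$. Its derivative is
$-\FL(p_t*\varphi)=-p_t*\FL\varphi$.
\item The function $x_+^s$ satisfies $\FL x_+^s=0$ for $x>0$ (see
\cite[Proposition 3.1]{RS}).
\end{enumerate}

\section{Definitions and well-posedness}\label{sec:wp}

The notion of solution is that of \cite{DEV}.

\begin{definition}\label{def}
A function $h\in L^\infty(Q_T)$ is a \textup{very weak solution} of
\eqref{P}--\eqref{IC} if
\[
\int_0^T\!\!\int\big(h\,\partial_t\psi-\Phi(h)\FL\psi\big)\dd x\dd t
+\int h_0\,\psi(\cdot,0)\dd x=0
\qquad\text{for all }\psi\in\Cc(\R\times[0,T)).
\]
\end{definition}

\begin{theorem}[Uniqueness, \cite{GMP}]\label{thm:uniq}
For each $h_0\in L^\infty(\R)$, problem \eqref{P}--\eqref{IC} has at most one
very weak solution.
\end{theorem}

This is what allows one to speak of \emph{the} solution in Theorem
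\ref{thm:main}. We include a proof in Appendix \ref{app}, so that the argument
is complete.

\begin{theorem}[A monotone solution]\label{thm:exist}
Let $L=0$ and let $h_0$ be given by \eqref{step}. There is a measurable
$h:\R\times[0,\infty)\to[-P_2,P_1]$, nonincreasing in $x$, such that
\begin{equation}\label{weak}
\int h(\cdot,t)\,\varphi\dd x=\int h_0\,\varphi\dd x
-\int_0^t\!\!\int h_+\,\FL\varphi\dd x\dd r
\qquad\text{for all }t\ge0,\ \varphi\in\Cc(\R).
\end{equation}
\end{theorem}

\begin{proof}
Given $\tau>0$, define
\begin{equation}\label{scheme}
f_0:=h_0,\qquad f_{n+1}:=\min\{f_n,0\}+p_\tau*(f_n)_+,\qquad
h_\tau(\cdot,t):=f_{\lfloor t/\tau\rfloor}.
\end{equation}
If $f_n$ is nonincreasing with values in $[-P_2,P_1]$, then the two summands
are nonincreasing, with values in $[-P_2,0]$ and $[0,P_1]$ respectively. So
every $f_n$ has these two properties. Since
$f_{n+1}-f_n=p_\tau*(f_n)_+-(f_n)_+$, summation over $n$ gives
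\begin{equation}\label{discrete}
\int h_\tau(\cdot,t)\,\varphi\dd x=\int h_0\,\varphi\dd x
-\int_0^{\tau\lfloor t/\tau\rfloor}\!\!\int(h_\tau)_+\,
\frac{\varphi-p_\tau*\varphi}{\tau}\dd x\dd r .
\end{equation}
By (L2), $(\varphi-p_\tau*\varphi)/\tau\to\FL\varphi$ in $L^1$ as $\tau\to0^+$.
In particular, for small $\tau$,
\[
\Big|\int\big(h_\tau(\cdot,t)-h_\tau(\cdot,t')\big)\varphi\dd x\Big|
\le C_\varphi\,(|t-t'|+\tau).
\]
By Helly's theorem, there is a sequence $\tau\to0^+$ along which
$h_\tau(\cdot,t)$ converges pointwise for every rational $t$. By the last
estimate, it converges in $\mathcal D'(\R)$ for every $t$, and hence a.e.,
because the functions are monotone and uniformly bounded. Let $h$ be the upper
limit of $h_\tau$ along this sequence. Dominated convergence in
\eqref{discrete} gives \eqref{weak}.
\end{proof}

By (L1) and density, \eqref{weak} holds for all $\varphi\in W^{2,1}(\R)$. Let
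$\psi\in C^1([0,t];W^{2,1}(\R))$. Apply \eqref{weak} at time $r$ with
$\varphi=\partial_t\psi(\cdot,r)$, integrate over $0<r<t$, and use Fubini's
theorem. Comparing the result with \eqref{weak} for $\varphi=\psi(\cdot,t)$, we
get
\begin{equation}\label{weak2}
\int h(\cdot,t)\,\psi(\cdot,t)\dd x=\int h_0\,\psi(\cdot,0)\dd x
+\int_0^t\!\!\int\big(h\,\partial_t\psi-h_+\FL\psi\big)\dd x\dd r .
\end{equation}
Thus a bounded function satisfying \eqref{weak} is the very weak solution, for
every $T$.

\section{The selfsimilar solution}\label{sec:ss}

\begin{theorem}[del Teso, Endal and V\'azquez]\label{thm:main}
Let $s\in(0,1)$, and let $h$ be the very weak solution of \eqref{P}--\eqref{IC}
with the data \eqref{step}. After a modification on a null set, it has the
following properties.
\begin{enumerate}[\rm(a)]
\item \textup{(Profile)} There are functions $H$ and $U=(H-L)_+$ with
$h(x,t)=H(xt^{-1/(2s)})$ and $u(x,t)=U(xt^{-1/(2s)})$ in $Q_T$, and
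\begin{equation}\label{SS}\tag{SS}
-\frac1{2s}\,\xi H'+\FL U=0\qquad\text{in }\ \mathcal D'(\R).
\end{equation}
\item \textup{(Bounds and limits)} $H$ takes values in $[L-P_2,L+P_1]$. It
tends to $L+P_1$ at $-\infty$ and to $L-P_2$ at $+\infty$.
\item \textup{(Free boundary)} $H$ takes the value $L$ at exactly one point
$\xi_0$, so the free boundary is the curve $x=\xi_0t^{1/(2s)}$. The number
$\xi_0$ is positive and is determined by $s$ and $P_2/P_1$.
\item \textup{(Monotonicity)} $H$ is nonincreasing on $\R$ and strictly
decreasing on $[\xi_0,+\infty)$.
\item \textup{(Regularity)} $H$ is bounded and continuous on $\R$, and
$C^\infty$ on $\R\setminus\{\xi_0\}$. Equation \eqref{SS} holds classically on
$\R\setminus\{\xi_0\}$.
\item \textup{(Behaviour near the free boundary)}
$U(\xi)=H(\xi)-L\le P_1\xi_0^{-s}(\xi_0-\xi)^s$ for all $\xi\le\xi_0$.
\item \textup{(Tail)} $H'<0$ on $(\xi_0,+\infty)$, and for large $\xi$,
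\[
H(\xi)-(L-P_2)\asymp\xi^{-2s},\qquad -H'(\xi)\asymp\xi^{-1-2s}.
\]
\item \textup{(Mass transfer)} If $s>1/2$, then
\[
\int_{-\infty}^0\big(L+P_1-H\big)\dd\xi
=\int_0^\infty\big(H-(L-P_2)\big)\dd\xi<+\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (e) and (f) are slightly stronger than in \cite{DEV}. There, the interior
regularity in the water is $C^{1,\alpha}$ for some $\alpha>0$, and (f) is
stated as $O((\xi_0-\xi)^s)$.
\end{remark}

From now on $L=0$, and $h$ is the function given by Theorem \ref{thm:exist}.

\subsection{The profile and its limits}

Let $H$ be the right-continuous version of $h(\cdot,1)$. It is nonincreasing,
with values in $[-P_2,P_1]$. Hence $m:=-H'$ is a finite nonnegative measure.

\begin{lemma}\label{lem:profile}
For every $t>0$ we have $h(x,t)=H(xt^{-\beta})$ for a.e.\ $x$. Moreover,
$H(-\infty)=P_1$, $H(+\infty)=-P_2$, and $U=H_+$ satisfies
\begin{equation}\label{meas}
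\beta\int\xi\,\varphi(\xi)\dd m(\xi)=-\int U\,\FL\varphi\dd\xi
\qquad\text{for all }\varphi\in\Cc(\R),
\end{equation}
which is the meaning of \eqref{SS}.
\end{lemma}

\begin{proof}
Let $a>0$. Since $h_0(ax)=h_0(x)$, a change of variables shows that
$h(ax,a^{2s}t)$ also satisfies \eqref{weak}. By Theorem \ref{thm:uniq} it
equals $h$ a.e.\ in $\R\times(0,\infty)$. By \eqref{weak}, it then equals $h$
a.e.\ in $x$ for every $t$. Taking $a=t^{-\beta}$ gives the first claim.

As $t\to0^+$, $H(xt^{-\beta})$ tends to $H(\pm\infty)$ for $\pm x>0$. By
\eqref{weak} it also tends to $h_0$ in $\mathcal D'(\R)$. This identifies the
limits.

Finally, we differentiate \eqref{weak} at $t=1$. The left-hand side is
$t^\beta\int H(\xi)\varphi(t^\beta\xi)\dd\xi$, with derivative
$\beta\int H\,(\xi\varphi)'\dd\xi=\beta\int\xi\varphi\dd m$. The right-hand
side has derivative $-\int U\FL\varphi\dd\xi$, because
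$r\mapsto\int U(xr^{-\beta})\FL\varphi(x)\dd x$ is continuous by dominated
convergence.
\end{proof}

We now take $h(x,t)=H(xt^{-\beta})$ everywhere. In view of the limits of $H$,
the number
\[
\xi_0:=\inf\{\xi:\ H(\xi)\le0\}
\]
is finite. We have $U=H>0$ on $(-\infty,\xi_0)$ and $U=0$ on $[\xi_0,+\infty)$.

\subsection{The ice region and positivity of the interface point}

\begin{lemma}\label{lem:ice}
We have $\xi_0>0$. On $(\xi_0,+\infty)$ the profile is $C^\infty$ and $H'<0$.
As $\xi\to+\infty$,
\begin{equation}\label{tail}
\xi^{1+2s}H'(\xi)\to-c_sP_1,\qquad
\xi^{2s}\big(H(\xi)+P_2\big)\to\frac{c_sP_1}{2s}.
\end{equation}
\end{lemma}

\begin{proof}
Since $U$ vanishes on $(\xi_0,+\infty)$, equation \eqref{meas} says that on
this interval
\begin{equation}\label{ice}
\beta\,\xi\dd m=g(\xi)\dd\xi,\qquad
g(\xi):=c_s\int_{-\infty}^{\xi_0}\frac{U(y)}{(\xi-y)^{1+2s}}\dd y .
\end{equation}
The function $g$ is smooth, positive and decreasing there. If $\xi_0\le0$, then
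\[
m\big((0,1)\big)=2s\int_0^1\frac{g(\xi)}{\xi}\dd\xi
\ge2s\,g(1)\int_0^1\frac{\dd\xi}{\xi}=+\infty,
\]
whereas $m$ is finite. Hence $\xi_0>0$, and $H'=-2s\,g/\xi$ is smooth and
negative on $(\xi_0,+\infty)$. By dominated convergence, as $\xi\to+\infty$,
\[
\xi^{2s}g(\xi)=c_s\int_{-\infty}^{\xi_0/\xi}\frac{U(\xi z)}{(1-z)^{1+2s}}\dd z
\longrightarrow c_s\int_{-\infty}^0\frac{P_1}{(1-z)^{1+2s}}\dd z
=\frac{c_sP_1}{2s}.
\]
This is the first limit in \eqref{tail}. The second follows by integration.
\end{proof}

\subsection{Regularity in the water region}

\begin{lemma}\label{lem:water}
For every $\delta>0$, $H$ is $C^\infty$ on $(-\infty,\xi_0-\delta)$, with
bounded derivatives of all orders.
\end{lemma}

\begin{proof}
\noindent\textbf{1)} \emph{A kernel bound.} For $t>0$ consider the even function
\[
K_t(x):=\FL p_t(x)
=\frac1\pi\operatorname{Re}\int_0^\infty k^{2s}e^{ikx-tk^{2s}}\dd k .
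\]
For $x\ge0$, differentiate $j$ times and move the path of integration to the
ray $k=re^{i\pi/4}$. On this ray
$|e^{ikx-tk^{2s}}|\le e^{-c(rx+tr^{2s})}$, with $c=c(s)>0$. Dropping one or
the other term in the exponent, we get
\begin{equation}\label{kernel}
|\partial_x^jK_t(x)|\le\int_0^\infty r^{2s+j}e^{-c(r|x|+tr^{2s})}\dd r
\le C_j\,(|x|+t^\beta)^{-1-2s-j}.
\end{equation}

Now let $\xi<\xi_0-\delta$, $0<t<1$ and $x\ge\xi_0t^\beta$. Either
$x-\xi\ge\delta/2$, or $t^\beta<1-\delta/(2\xi_0)$. In both cases
$|\xi-x|+(1-t)^\beta$ is bounded below by a positive constant independent of
$\xi,x,t$. For such points, \eqref{kernel} gives
\begin{equation}\label{kernel2}
|\partial_\xi^jK_{1-t}(\xi-x)|\le C_{j,\delta}\,(1+|\xi-x|)^{-1-2s}.
\end{equation}

\smallskip
\noindent\textbf{2)} \emph{Duhamel's formula.} Let
$\varphi\in\Cc((-\infty,\xi_0-\delta))$. We use \eqref{weak2} on the time
interval $[0,1]$ with $\psi(\cdot,t)=p_{1-t}*\varphi$. By (L2),
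$\partial_t\psi=\FL\psi=K_{1-t}*\varphi$, and so
\[
\int H\varphi\dd\xi=\int h_0\,(p_1*\varphi)\dd x
+\int_0^1\!\!\int(h-h_+)\,(K_{1-t}*\varphi)\dd x\dd t .
\]
The function $h-h_+$ equals $0$ for $x<\xi_0t^\beta$ and equals $h$ otherwise.
By \eqref{kernel2} we may apply Fubini's theorem, and we obtain, for a.e.\
$\xi<\xi_0-\delta$,
\[
H(\xi)=(p_1*h_0)(\xi)
+\int_0^1\!\!\int_{\xi_0t^\beta}^\infty K_{1-t}(\xi-x)\,h(x,t)\dd x\dd t .
\]
The first term has derivative $-(P_1+P_2)p_1$. By \eqref{kernel2}, the second
can be differentiated under the integral sign any number of times, with bounded
derivatives. As $H$ is right-continuous, the equality holds at every
$\xi<\xi_0-\delta$.
\end{proof}

\subsection{Behaviour at the interface}

\begin{lemma}\label{lem:barrier}
For all $\xi\in\R$ we have $U(\xi)\le b(\xi):=P_1\,(1-\xi/\xi_0)_+^s$.
\end{lemma}

\begin{proof}
Take $0\le\rho_\veps\in\Cc((0,\veps))$ with integral $1$, and put
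$U_\veps(\xi):=\int\rho_\veps(y-\xi)U(y)\dd y$. This function is smooth,
satisfies $0\le U_\veps\le P_1$, and vanishes on $[\xi_0,+\infty)$. Therefore
$U_\veps\le b$ outside $(0,\xi_0)$. For $0<\xi<\xi_0$, (L3) and \eqref{meas}
give
\[
\FL(U_\veps-b)(\xi)=\FL U_\veps(\xi)
=-\beta\int y\,\rho_\veps(y-\xi)\dd m(y)\le0 .
\]
If $U_\veps-b$ were positive somewhere, it would attain a positive global
maximum at a point of $(0,\xi_0)$. At that point $\FL(U_\veps-b)>0$, by the
definition of $\FL$. This is a contradiction, so $U_\veps\le b$. Finally,
$U_\veps\to U$ pointwise as $\veps\to0^+$, by right-continuity.
\end{proof}

\subsection{Continuity of the enthalpy and mass transfer}

\begin{lemma}\label{lem:limits}
The profile $H$ is continuous at $\xi_0$. If $s>1/2$, then
\[
\int_{-\infty}^0(P_1-H)\dd\xi=\int_0^\infty(H+P_2)\dd\xi<+\infty.
\]
\end{lemma}

\begin{proof}
Fix an even $\eta\in\Cc(\R)$ which is nonincreasing on $[0,\infty)$ and has
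$\eta(0)=1$. For $r>0$, \eqref{meas} with $\varphi(\xi)=\eta((\xi-\xi_0)/r)$
reads
\begin{equation}\label{scale}
\beta\int\xi\,\eta\Big(\frac{\xi-\xi_0}{r}\Big)\dd m(\xi)
=-r^{1-2s}\int U(\xi_0+rz)\,\FL\eta(z)\dd z .
\end{equation}

\smallskip
\noindent\textbf{1)} \emph{The limit $r\to0^+$.} The left-hand side tends to
$\beta\,\xi_0\,m(\{\xi_0\})$. By Lemma \ref{lem:barrier} and (L1), the absolute
value of the right-hand side is at most
\[
Cr^{1-s}\int|z|^s(1+|z|)^{-1-2s}\dd z\longrightarrow0 .
\]
Since $\xi_0>0$, we get $m(\{\xi_0\})=0$. So $H$ has no jump at $\xi_0$.

\smallskip
\noindent\textbf{2)} \emph{The limit $r\to+\infty$, for $s>1/2$.} The
right-hand side of \eqref{scale} is $O(r^{1-2s})$ and tends to zero. By
\eqref{tail}, $\int_0^\infty\xi\dd m<+\infty$. Monotone convergence on each
half-line then gives $\int_{-\infty}^0|\xi|\dd m=\int_0^\infty\xi\dd m$. Now
$P_1-H(\xi)=m((-\infty,\xi])$ and $H(\xi)+P_2=m((\xi,\infty))$. By Tonelli's
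theorem, these two moments of $m$ are the two integrals in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (a) and (b) are Lemma \ref{lem:profile}, and (g) is contained in Lemma
\ref{lem:ice}. By Lemmas \ref{lem:ice}, \ref{lem:water} and \ref{lem:limits},
$H$ is smooth away from $\xi_0$ and continuous on $\R$. Near any
$\xi\ne\xi_0$ the bounded function $U$ is smooth, so the distribution $\FL U$
is given there by the singular integral, which is continuous. This proves (e).

By continuity, $H(\xi_0)=0$. Lemma \ref{lem:barrier} now gives (f), and Lemma
\ref{lem:ice} gives (d). As $H>0$ on $(-\infty,\xi_0)$, the point $\xi_0>0$ is
the only zero of $H$. It does not depend on $L$ by Remark \ref{rem:L}.
Moreover, $h/P_1$ is the solution for the pair $(1,P_2/P_1)$, and it has the
same zero set as $h$. This proves (c). Part (h) is in Lemma \ref{lem:limits}.
\end{proof}

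\section{Comments}\label{sec:comments}

$\bullet$ For $s\le1/2$ both integrals in (h) are infinite, as stated in
\cite{DEV2}. For the second one this follows from \eqref{tail}. For the first,
\eqref{scheme} gives $(f_{n+1})_+\le p_\tau*(f_n)_+$, and hence
$U\le p_1*(h_0)_+$. It follows that
$\int_{-\infty}^0(P_1-H)\dd\xi\ge P_1\int_{-\infty}^0|x|\,p_1(x)\dd x$. The last
integral diverges, because $e^{-|k|^{2s}}$ is not differentiable at $k=0$.

$\bullet$ The exponent in (f) is not always optimal. It is shown in \cite{LV}
that $H$ is $C^{1,\alpha}$ across $\xi_0$ when $s<1/2$, and that $H$ is not
Lipschitz at $\xi_0$ when $s\ge1/2$. We do not address these finer questions.

\appendix

\section{Uniqueness of bounded very weak solutions}\label{app}

For a function $f$ on $\R$ we write
\[
\delta f:=f(x)-f(y),\qquad \bar f:=\tfrac12\big(f(x)+f(y)\big),\qquad
\dd\mu:=\frac{c_s}{2}\,\frac{\dd x\dd y}{|x-y|^{1+2s}} .
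\]
Then $\delta(fg)=\bar f\,\delta g+\bar g\,\delta f$. By symmetrization,
$\int f\,\FL g\dd x=\iint\delta f\,\delta g\dd\mu$ whenever $f\in W^{1,1}(\R)$
and $g,g',g''$ are bounded and continuous. The weight
$\omega(x):=(1+|x|)^{-1-2s}$ satisfies
\begin{equation}\label{weight}
\int\frac{(\delta\omega)^2}{\bar\omega}\,\frac{\dd y}{|x-y|^{1+2s}}
\lesssim\omega(x).
\end{equation}
Indeed, for $|x-y|\le1$ we have
$(\delta\omega)^2/\bar\omega\lesssim\omega(x)|x-y|^2$. For $|x-y|>1$ the
integrand is at most $C(\omega(x)+\omega(y))\,\omega(x-y)$. Finally,
$\omega*\omega\lesssim\omega$, because one of $|y|$ and $|x-y|$ is at least
$|x|/2$.

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $h,\hat h$ be very weak solutions with the same data, and put
\[
z:=h-\hat h,\qquad v:=\Phi(h)-\Phi(\hat h),\qquad w(x,t):=\int_0^tv(x,r)\dd r .
\]
These functions are bounded on $Q_T$. Since $\Phi$ is nondecreasing and
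$1$-Lipschitz, $v^2\le vz$. Let the subscript $\veps$ denote convolution in $x$
with a standard mollifier $\rho_\veps$. The test functions
$\psi(y,t)=\rho_\veps(x-y)\int_t^T\theta(r)\dd r$, with $\theta\in\Cc((0,T))$,
show that $z_\veps=-\FL w_\veps$ a.e.\ in $Q_T$. Define
\[
E_\veps(t):=\iint\bar\omega\,(\delta w_\veps)^2\dd\mu .
\]
We have $|\delta v_\veps|+|\delta w_\veps|\le C_\veps\min\{1,|x-y|\}$ and
$\omega\in L^1$. So $E_\veps$ is finite and Lipschitz, with $E_\veps(0)=0$. For
a.e.\ $t$,
\[
-\int\omega\,v_\veps z_\veps\dd x
=\iint\delta(\omega v_\veps)\,\delta w_\veps\dd\mu
=\frac12E_\veps'+\iint\bar v_\veps\,\delta\omega\,\delta w_\veps\dd\mu .
\]
By the Cauchy--Schwarz inequality, symmetry in $(x,y)$ and \eqref{weight}, the
absolute value of the last term is at most
\[
E_\veps^{1/2}\Big(\iint v_\veps(x)^2\,\frac{(\delta\omega)^2}{\bar\omega}\dd\mu\Big)^{1/2}
\le\int\omega\,v_\veps^2\dd x+CE_\veps ,
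\]
where $C$ depends only on $s$. Gronwall's lemma gives
\[
E_\veps(t)\le2\int_0^te^{2C(t-r)}\int\omega\,(v_\veps^2-v_\veps z_\veps)\dd x\dd r .
\]
As $\veps\to0^+$, the right-hand side converges, by dominated convergence, to
the same expression with $v$ and $z$. This limit is nonpositive. By Fatou's
lemma, $\delta w(\cdot,t)=0$ a.e., so $w(\cdot,t)$ is a.e.\ constant for every
$t$. Hence $z_\veps=-\FL w_\veps=0$ for every $\veps$, and $z=0$.
\end{proof}

\end{document}
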